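# The optimal spacing condition for $\mathcal D_\infty(\lambda)=\mathcal H_\infty(\lambda)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Schoolmann proved that $\mathcal D_\infty(\lambda)=\mathcal H_\infty(\lambda)$ isometrically if $L(\lambda)<\infty$ and $\mathcal D^{\rm ext}_\infty(\lambda)=\mathcal D_\infty(\lambda)$. We remove the first hypothesis. We then determine exactly which gap sizes $\lambda_{n+1}-\lambda_n$ force the identity, among all frequencies with $\log\log n=o(\lambda_n)$. The answer is an explicit combinatorial condition, strictly weaker than those of Bohr, Landau and Bayart. When it fails, changing the gaps by factors $1+o(1)$ can destroy the identity.

## 1. Introduction

A *frequency* is a sequence $0\le\lambda_1<\lambda_2<\cdots$ tending to infinity. Put
$$n(x)=\#\{n:\lambda_n\le x\},\qquad L(\lambda)=\limsup_n\frac{\log n}{\lambda_n}.$$
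For a series $D=\sum a_ne^{-\lambda_ns}$, let $\sigma_c(D)$ and $\sigma_u(D)$ be the abscissas of convergence and of uniform convergence. Following [DS1], we consider three spaces.

- $\mathcal D^{\rm ext}_\infty(\lambda)$ consists of the somewhere convergent series whose sum extends to a bounded holomorphic function on $\operatorname{Re}s>0$. It carries the supremum norm.
- $\mathcal D_\infty(\lambda)$ is the subspace of those series that converge on $\operatorname{Re}s>0$.
- $\mathcal H_\infty(\lambda)$ consists of the series whose coefficients are the Fourier coefficients of an $L^\infty$ function with spectrum in $\lambda$ on the Bohr compactification of $\mathbb R$. It is a Banach space under the $L^\infty$ norm. Any other $\lambda$-Dirichlet group gives the same space.

The inclusion $\mathcal D^{\rm ext}_\infty(\lambda)\subset\mathcal H_\infty(\lambda)$ always holds and is contractive [DS1, Theorem 4.10]. For a polynomial $P$, all three norms equal $\sup_t|P(it)|$. One says that $\lambda$ *satisfies Bohr's theorem* if $\sigma_u(D)\le0$ for all $D\in\mathcal D^{\rm ext}_\infty(\lambda)$.

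### Known results

The main theorem of [DS1] (Theorem 4.12) states that
$$\mathcal D_\infty(\lambda)=\mathcal H_\infty(\lambda)\quad\text{isometrically}\tag{$*$}$$
if $L(\lambda)<\infty$ and $\mathcal D^{\rm ext}_\infty(\lambda)=\mathcal D_\infty(\lambda)$. Defant and Schoolmann later showed that $(*)$, Bohr's theorem, and completeness of $\mathcal D_\infty(\lambda)$ are equivalent [DS2, Theorem 5.1]. They left open there whether completeness of $\mathcal D^{\rm ext}_\infty(\lambda)$ implies these properties.

Bohr's theorem holds if $L(\lambda)=0$ or if $\lambda$ is $\mathbb Q$-linearly independent; see [S]. It also holds under successively weaker spacing conditions due to Bohr [Bo], Landau [La] and Bayart [Ba]. Bayart's condition is
$$\forall\delta>0\ \ \exists C\ \ \forall n\ \ \exists m>n:\qquad \log\frac{\lambda_m+\lambda_n}{\lambda_m-\lambda_n}+(m-n)\le Ce^{\delta\lambda_n}.\tag{NC}$$
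To my knowledge it is the weakest spacing condition known to suffice; see the recent account in [DT].

### New results

Let $S_N$ be the $N$-th partial sum operator, and put
$$\kappa_N(\lambda)=\|S_N\|_{\mathcal H_\infty(\lambda)\to\mathcal H_\infty(\lambda)},\qquad \theta(\lambda)=\limsup_N\frac{\log\kappa_N(\lambda)}{\lambda_N}\in[0,\infty].$$

**Theorem A.** *Let $\lambda$ be any frequency.*

1. *The equality $\mathcal D^{\rm ext}_\infty(\lambda)=\mathcal D_\infty(\lambda)$ is equivalent to each of the following: $(*)$; Bohr's theorem; $\theta(\lambda)=0$.*
2. *Completeness of $\mathcal D^{\rm ext}_\infty(\lambda)$ is equivalent to each of the following: $\mathcal D^{\rm ext}_\infty(\lambda)=\mathcal H_\infty(\lambda)$ isometrically; $\theta(\lambda)<\infty$.*

Thus the hypothesis $L(\lambda)<\infty$ in [DS1] is superfluous. Our main result replaces the remaining hypothesis by a condition on the positions of the $\lambda_n$.

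For a finite set $E\subset\mathbb R$, let $\operatorname{sep}E$ and $\operatorname{diam}E$ be the smallest and largest distances between distinct points. The number of *scales* of $E$ is
$$\operatorname{sc}E=\#\{\lfloor\log_2|a-b|\rfloor:\ a,b\in E,\ a\ne b\}.$$
An arithmetic progression of length $m$ has about $\log_2m$ scales. A lacunary set of size $m$ has at least about $m$.

**Definition.** Let $x\in\mathbb R$ and let $h\ge1$ be an integer. An *$h$-rung at $x$* is a nonempty finite set $E=A\cup B$ with
$$A\subset(-\infty,x],\qquad B\subset(x,\infty),\qquad |A|=|B|\ge h\operatorname{sc}E.$$
A *ladder of height $h$ at $x$* is a sequence $E_1,\dots,E_h$ of $h$-rungs at $x$ with $\operatorname{diam}E_{k+1}\le\operatorname{sep}E_k$ for $k<h$. Let $h_N=h_N(\lambda)$ be the largest height of a ladder at $\lambda_N$ whose rungs are subsets of $\lambda$. Clearly $1\le h_N\le N$.

We use the growth condition
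$$\log\log n=o(\lambda_n).\tag{G}$$
It follows from $L(\lambda)<\infty$. It also follows from (NC), as shown in Section 7.

**Theorem B.** *Let $\lambda$ satisfy* (G). *The following are equivalent.*

- (a) $\log h_N(\lambda)=o(\lambda_N)$.
- (b) *$(*)$ holds for every frequency $\mu$ for which the ratios $(\mu_{n+1}-\mu_n)/(\lambda_{n+1}-\lambda_n)$ are bounded away from $0$ and $\infty$.*
- (c) *$(*)$ holds for every frequency $\mu$ for which these ratios tend to $1$.*

In particular, (a) implies $(*)$ and Bohr's theorem for $\lambda$ itself. Within the class (G), every sufficient condition that depends only on the asymptotic sizes of the gaps implies (a). Some quantification over $\mu$ is unavoidable in such a characterization, because any frequency can be made $\mathbb Q$-linearly independent by a shift and a change of its gaps by factors $1+o(1)$.

Theorem B follows from two estimates which need no growth assumption. Throughout, $c$ and $C$ denote positive absolute constants unless stated otherwise.

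**Theorem C.** *Let $\lambda$ be any frequency and $N\ge3$.*

1. $\kappa_N(\lambda)\le Ch_N^2\log^3n(2\lambda_N)$.
2. *If $h_N\ge30$, there is an increasing piecewise linear bijection $\Phi$ of $\mathbb R$ with $|\Phi'-1|\le15/h_N$ and the following property. If $\mu$ is a frequency and $\mu_n-\Phi(\lambda_n)$ is constant on $\{n:|\lambda_n-\lambda_N|\le\lambda_N/2\}$, then*
$$\kappa_N(\mu)\ge c\sqrt{h_N/\log N}.$$

**Corollary D.**

1. *Condition* (NC) *implies* (G) *and* (a). *The converse fails, even for rational frequencies with $L(\lambda)<\infty$.*
2. *There are two frequencies satisfying Bohr's theorem whose union $\mu$ has $L(\mu)<\infty$ and fails it. For this $\mu$, the space $\mathcal D^{\rm ext}_\infty(\mu)$ is complete and $\mathcal D_\infty(\mu)$ is not.*

The last statement answers the question from [DS2]. I do not claim that the exponents in Theorem C are sharp, or that Theorem B holds without (G).

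## 2. Preliminaries

**Ladders.** Each side of an $h$-rung $E$ has at least $h$ points, so $\operatorname{sep}E\le\operatorname{diam}E/h$. A ladder of height $h$ therefore satisfies
$$\operatorname{diam}E_{k+1}\le\operatorname{sep}E_k\le\operatorname{diam}E_k/h.\tag{1}$$
For a ladder in $\lambda$ at $\lambda_N$ with $h\ge3$, the left side of $E_1$ lies in $[0,\lambda_N]$. Hence $\operatorname{sep}E_1\le\lambda_N/2$, and
$$\operatorname{diam}E_k\le\tfrac12\lambda_Nh^{2-k}\qquad(k\ge2).\tag{2}$$

**Multipliers.** If $\varphi(\xi)=\int e^{i\xi t}\,d\nu(t)$ for a finite measure $\nu$, then
$$T_\varphi D=\sum\varphi(\lambda_n)a_ne^{-\lambda_ns}$$
is a convolution operator on $\mathcal H_\infty(\lambda)$ of norm at most $\|\nu\|$. The triangle function $\Delta(\xi)=(1-|\xi|)_+$, with its translates and dilates, comes from a measure of norm $1$. The trapezoid
$$v(\xi)=2\Delta(\xi/2)-\Delta(\xi)$$
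equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and comes from a measure of norm at most $3$.

For a finite set $X\subset\mathbb R$ and $\varphi:X\to\mathbb C$, put
$$\|\varphi\|_X=\sup\Big\{\Big|\sum_{\xi\in X}\varphi(\xi)a_\xi\Big|:\ \sup_t\Big|\sum_{\xi\in X}a_\xi e^{i\xi t}\Big|\le1\Big\}.$$
By translation invariance, this is the norm of the multiplier $\varphi$ on polynomials with spectrum in $X$, under the supremum norm. We use the following standard facts.

- The norm is submultiplicative. If $Y\subset X$ and $\psi$ vanishes on $X\setminus Y$, then $\|\varphi\psi\|_X\le\|\varphi\|_Y\|\psi\|_X$.
- $\|\varphi\|_X\le\sum_{\xi\in X}|\varphi(\xi)|$.
- $\|\varphi\|_X\le\|\nu\|$ whenever $\varphi(\xi)=\int e^{i\xi t}d\nu(t)$ on $X$. If $X\subset\mathbb Z$, the Hahn–Banach theorem provides such a measure on $[0,2\pi)$ with $\|\nu\|=\|\varphi\|_X$.

Write $\Pi(X,x)=\|1_{(-\infty,x]}\|_X$. Since $S_N=S_NT_{v(\cdot/\lambda_N)}$ for $N\ge2$, every finite $X\subset\lambda$ satisfies
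$$\Pi(X,\lambda_N)\le\kappa_N(\lambda)\le3\,\Pi(\lambda\cap[0,2\lambda_N],\lambda_N).\tag{3}$$

**Abscissas.** We use the classical Bohr–Cahen formulas (see [DS3, Section 1]). First,
$$\sigma_u(D)\le\max\Big(0,\ \limsup_N\lambda_N^{-1}\log\|S_ND\|\Big).$$
Second, $\sigma_c(D)=\limsup_N\lambda_N^{-1}\log|S_ND(0)|$ whenever the right side is positive.

## 3. Proof of Theorem A

Norms in this section are taken in $\mathcal H_\infty(\lambda)$.

**Step 1.** *$\mathcal D^{\rm ext}_\infty(\lambda)$ is isometrically the subspace of somewhere convergent series in $\mathcal H_\infty(\lambda)$.*

Let $D\in\mathcal H_\infty(\lambda)$ converge somewhere. The polynomials $T_{\Delta(\cdot/x)}D$ are bounded by $\|D\|$ on $\operatorname{Re}s>0$. They are averages of partial sums, so as $x\to\infty$ they tend to the sum of $D$ on its half-plane of convergence. By Vitali's theorem, this sum extends holomorphically to $\operatorname{Re}s>0$ with bound $\|D\|$. The reverse inclusion and inequality were quoted in Section 1.

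If $\theta=\theta(\lambda)<\infty$, then $\sigma_u(D)\le\theta$ for all $D\in\mathcal H_\infty(\lambda)$. Hence $\mathcal D^{\rm ext}_\infty(\lambda)=\mathcal H_\infty(\lambda)$, and this space is complete. If $\theta=0$, we also obtain $(*)$ and Bohr's theorem. Each of these implies $\mathcal D^{\rm ext}_\infty(\lambda)=\mathcal D_\infty(\lambda)$.

**Step 2.** *If $0<\tau<\theta$, there are arbitrarily large $x$ and polynomials $P$ with spectrum in $\lambda\cap[x-2,x+2]$ such that*
$$\|P\|\le e^{-\tau x},\qquad \max_j\|S_jP\|\le2,\qquad \max_j|S_jP(0)|\ge1.\tag{4}$$

Fix $\tau<\tau'<\theta$. There are arbitrarily large $x=\lambda_N$ and series $D$ with $\|D\|\le1$ and $\|S_ND\|>e^{\tau'x}$. Put
$$P_0=T_{v(\cdot-x)}D,\qquad w(\xi)=(x-1-|\xi|)_+-(x-2-|\xi|)_+.$$
Then $\|P_0\|\le3$, $\|T_wD\|\le2x$, and $S_ND=T_wD+S_NP_0$. Therefore
$$M:=\max_j\|S_jP_0\|\ge e^{\tau'x}-2x.$$
Choose $j$ and $t$ with $|S_jP_0(it)|\ge M/2$. For large $x$, the polynomial $P(s)=2P_0(s+it)/M$ satisfies (4).

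**Step 3.** Suppose $\theta>0$ and fix $0<\tau<\theta$. Take $P_k,x_k$ as in (4) with $x_{k+1}>x_k+4$. The series of blocks
$$D=\sum_ke^{\tau x_k/2}P_k$$
converges absolutely in $\mathcal H_\infty(\lambda)$. Each $S_ND$ consists of complete blocks and at most one incomplete block. By (4),
$$|S_ND(0)|\le O(1)+2e^{\tau(\lambda_N+2)/2}$$
for all $N$, while
$$|S_ND(0)|\ge e^{\tau(\lambda_N-2)/2}-O(1)$$
for infinitely many $N$. Thus $\sigma_c(D)=\tau/2$. By Step 1, $D\in\mathcal D^{\rm ext}_\infty(\lambda)\setminus\mathcal D_\infty(\lambda)$. This proves part 1.

If $\theta=\infty$, choose $P_k$ using $\tau=2k$, and put $D=\sum_ke^{kx_k}P_k$. Then $D$ is a limit of polynomials in $\mathcal H_\infty(\lambda)$, but $\sigma_c(D)=\infty$. So $\mathcal D^{\rm ext}_\infty(\lambda)$ is not closed in $\mathcal H_\infty(\lambda)$. This proves part 2. ∎

## 4. The upper bound

We first separate the positive and negative parts of a set of integers that contains no rung. In Lemmas 1–3, let
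$$Z\subset\mathbb Z\setminus\{0\},\qquad |Z|\le n,\qquad n\ge3,\qquad \ell=\lceil\log_2n\rceil.$$
Call $Q\subset Z$ *dissociated* if $\sum_{q\in Q}c_qq=0$ with integers $|c_q|\le2$ forces all $c_q=0$.

The first lemma is a standard Riesz product argument, in the tradition of Drury [Dr], Méla [Me] and Pisier [Pi].

**Lemma 1.** *If $\varphi:Z\to[-1,1]$ is supported on a dissociated set $Q$, then $\|\varphi\|_Z\le4\ell$.*

*Proof.* Let $f=\sum_{\xi\in Z}a_\xi e^{i\xi t}$ satisfy $|f|\le1$, and put $a_\xi=0$ for $\xi\notin Z$. For real $\alpha$, consider the polynomial
$$F(z)=\frac1{2\pi}\int_0^{2\pi}f(t)\prod_{q\in Q}\big(1+z\varphi(q)\cos(qt+\alpha)\big)\,dt=\sum_jc_jz^j.$$
The sums $\sum\varepsilon_qq$ with $\varepsilon_q\in\{-1,0,1\}$ are distinct. Hence the product is a probability density for $z\in[-1,1]$, so $|F|\le1$ there. For the same reason,
$$\sum_{j>\ell}|c_j|\le2^{-\ell}\sum_\xi|a_\xi|\le1.$$
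Thus $\sum_{j\le\ell}c_jz^j$ is bounded by $2$ on $[-1,1]$, and Bernstein's inequality gives $|c_1|\le2\ell$. But
$$c_1=\tfrac12\sum_q\varphi(q)\big(a_qe^{-i\alpha}+a_{-q}e^{i\alpha}\big).$$
Multiplying by $e^{i\alpha}$ and averaging over $\alpha$ gives $|\sum_q\varphi(q)a_q|\le4\ell$. ∎

The second lemma is useful when dissociated subsets are small.

**Lemma 2.** *Let $Q$ be a maximal dissociated subset of a nonempty set $Y\subset Z$. There is $\psi:Z\to[0,1]$ such that*
$$\psi=1\text{ on }Y,\qquad\|\psi\|_Z\le1+1/n,\qquad\operatorname{sc}(\operatorname{supp}\psi)\le16\ell|Q|.$$

*Proof.* Let $g$ be the law of $\sum_{y\in Y}U_yy$, where the $U_y$ are independent and uniform on $\{1,\dots,n^2\}$. Put
$$\psi_0(\xi)=\sum_{j\in\mathbb Z}\sqrt{g(j)g(j+\xi)}.$$
These are the Fourier coefficients of the probability density $|\sum_j\sqrt{g(j)}e^{ijt}|^2$. So $0\le\psi_0\le1$ and $\|\psi_0\|_Z\le1$.

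The laws of $U_y$ and $U_y+1$ have total variation distance $n^{-2}$. Hence, for $y\in Y$,
$$\psi_0(y)\ge\sum_j\min\big(g(j),g(j+y)\big)\ge1-n^{-2}.$$
Define $\psi=1$ on $Y$ and $\psi=\psi_0$ on $Z\setminus Y$. Then $\|\psi\|_Z\le1+1/n$.

Let $S=\operatorname{supp}\psi\subset Z$. By maximality of $Q$, each $2y$ with $y\in Y$ is an integer combination of $Q$ with coefficients of modulus at most $4$. Each $\xi\in S$ is an integer combination of $Y$ with coefficients of modulus at most $n^2$. So $2\xi$ is an integer combination of $Q$ with coefficients of modulus at most $4n^3$.

Taking every second scale of $S$, choose positive differences $d_1,\dots,d_r$ of elements of $S$ with
$$d_{j+1}>2d_j,\qquad \tfrac12\operatorname{sc}S\le r\le n^2.$$
The $2^r$ subset sums of $2d_1,\dots,2d_r$ are distinct. Each is an integer combination of $Q$ with coefficients of modulus at most $8n^5$. Therefore
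$$2^r\le(16n^5+1)^{|Q|}\le n^{8|Q|},$$
and $\operatorname{sc}S\le16\ell|Q|$. ∎

**Lemma 3.** *If $Z$ contains no $H$-rung at $0$, then $\|\operatorname{sgn}\|_Z\le CH\ell^3$.*

*Proof.* Consider pairs $(Y^-,Y^+)$ of subsets of the negative and positive parts of $Z$. The *size* of a pair is $s=\min(|Y^-|,|Y^+|)$. A *separator* for it is a function $\varphi:Z\to[-1,1]$ equal to $\pm1$ on $Y^\pm$. A pair of size $0$ has a constant separator, of norm $1$.

Put $\eta=1/(32H\ell)$. We show that every pair of size $s\ge1$ can be replaced by a pair of size at most $(1-\eta)s$, in such a way that any separator $\varphi'$ of the new pair gives a separator $\varphi$ of the old pair with
$$\|\varphi\|_Z\le(1+1/n)\|\varphi'\|_Z+8\ell.\tag{5}$$
By symmetry assume $|Y^+|=s$. Let $Q$ be a maximal dissociated subset of $Y^+$.

*Case 1: $|Q|\ge\eta s$.* Take the pair $(Y^-,Y^+\setminus Q)$ and put $\varphi=\varphi'+(1-\varphi')1_Q$. Since $|1-\varphi'|\le2$, Lemma 1 gives (5).

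*Case 2: $|Q|<\eta s$.* Apply Lemma 2 to $Y^+$. The support $S$ of $\psi$ contains $Y^+$, and $\operatorname{sc}S<s/(2H)$. If $|Y^-\cap S|\ge s/2$, then $\lceil s/2\rceil$ points from each of $Y^-\cap S$ and $Y^+$ would form an $H$-rung. So the pair $(Y^-\cap S,Y^+)$ has size less than $s/2$. Take this pair and put
$$\varphi=\psi\varphi'-(1-\psi).$$
This function takes values in $[-1,1]$, separates the old pair, and satisfies (5).

Start from the negative and positive parts of $Z$. Size $0$ is reached after $r$ steps, where $r\le n$ and $r\le1+\eta^{-1}\log n$. Iterating (5) gives
$$\|\operatorname{sgn}\|_Z\le e(1+8\ell r)\le CH\ell^3.\qquad∎$$

Next we pass to real frequencies, ignoring distances below a given resolution.

**Lemma 4.** *Let $r>0$, $n\ge3$, and let $X\subset\{|\xi|\ge r/4\}$ have at most $n$ points. If $X$ contains no $H$-rung $E$ at $0$ with $\operatorname{sep}E>r$, then $\|\operatorname{sgn}\|_X\le CH\log^3n$.*

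*Proof.* By dilation assume $r=4$. Let
$$Z=\{\lfloor\xi\rfloor,\lceil\xi\rceil:\xi\in X\}\subset\mathbb Z\setminus\{0\}.$$

Suppose $Z$ contains a $42H$-rung $E'$ with $m$ points on each side. On each side keep every seventh point, counting outwards from $0$. This leaves $\lfloor m/7\rfloor\ge m/14$ points per side, with mutual distances at least $7$. Replace each by a point of $X$ of the same sign at distance less than $1$. The resulting set $E$ has $\operatorname{sep}E>4$. Distances have changed by a factor less than $2$, so $\operatorname{sc}E\le3\operatorname{sc}E'$. Thus $E$ is an $H$-rung, contrary to the hypothesis.

By Lemma 3, there is a measure $\nu$ with $\|\nu\|\le CH\log^3n$ whose coefficients $\varphi(j)=\int e^{ijy}d\nu(y)$ equal $\operatorname{sgn}j$ on $Z$. The linear interpolant $\sum_j\varphi(j)\Delta(\xi-j)$ equals $\operatorname{sgn}\xi$ on $X$. Poisson summation gives
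$$\sum_{j\in\mathbb Z}e^{ijy}\Delta(\xi-j)=\sum_{l\in\mathbb Z}\widehat\Delta(y+2\pi l)\,e^{i(y+2\pi l)\xi},\qquad\widehat\Delta(y)=\Big(\frac{\sin(y/2)}{y/2}\Big)^2.$$
The coefficients on the right are nonnegative, and setting $\xi=0$ shows that they sum to $1$. Integrating against $\nu$ gives $\|\operatorname{sgn}\|_X\le\|\nu\|$. ∎

**Proof of Theorem C(1).** Put
$$X=(\lambda\cap[0,2\lambda_N])-\lambda_N,\qquad n=n(2\lambda_N),\qquad H=h_N+1,\qquad r_0=4\lambda_N.$$
Given $r_{k-1}$, consider the $H$-rungs at $0$ in $X$ with diameter at most $r_{k-1}$. If there are any, choose one, $E_k$, with the largest separation, and put $r_k=\operatorname{sep}E_k$.

There is no ladder of height $H$, so this process stops after $K<H$ steps. Choose $r_{K+1}\in(0,r_K)$ smaller than every positive element of $X$. For $1\le k\le K+1$, the set
$$X_k=\{\xi\in X:\ r_k/4\le|\xi|\le r_{k-1}/2\}$$
contains no $H$-rung with separation greater than $r_k$. Lemma 4 gives $\|1_{(0,\infty)}\|_{X_k}\le CH\log^3n$.

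The function $u_k(\xi)=v(4\xi/r_{k-1})-v(4\xi/r_k)$ vanishes on $X\setminus X_k$, and $\|u_k\|_X\le6$. Moreover $\sum_{k=1}^{K+1}u_k=1$ on $X\cap(0,\infty)$. Hence
$$\|1_{(0,\infty)}\|_X\le6\sum_{k=1}^{K+1}\|1_{(0,\infty)}\|_{X_k}\le CH^2\log^3n.$$
Since $\Pi(X,0)\le1+\|1_{(0,\infty)}\|_X$, the result follows from (3). ∎

## 5. The lower bound

We prove Theorem C(2). The idea is to add to each point of a rung one random point from every later rung. The expected signed exponential sum is then small by a telescoping argument. Because the rungs have few scales, the random sum is uniformly close to its expectation. Random sampling of this kind goes back to Bourgain's construction of small sums of sines [Bou]. Here the frequencies must also stay close to a prescribed configuration.

Write $h=h_N$, so that $30\le h\le N$. Take a ladder of height $h$ at $\lambda_N$, and translate so that it is a ladder at $0$.

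**Step 1: selecting rungs.** Each side of a rung has at most $N$ points. By the pigeonhole principle, there is a power of two $m\le N$ such that
$$K\ge ch/\log N\tag{6}$$
of the even-numbered rungs have more than $m$ and at most $2m$ points per side. From each of these keep the $m$ leftmost and the $m$ rightmost points. Call the resulting sets $F_1,\dots,F_K$, in their original order, and let $F$ be their union. By (2), $F\subset[-\lambda_N/2,\lambda_N/2]$.

Let $s_k$ be the separation of the rung that produced $F_k$, and let $\rho_k=\max_{\xi\in F_k}|\xi|$. A point was discarded on each side, so $0\notin F_k$ and $\operatorname{sep}(F_k\cup\{0\})\ge s_k$. We used only even-numbered rungs, so (1) gives $\rho_{k+1}\le s_k/h\le\rho_k/h$. In particular the $F_k$ are disjoint. We also have
$$\operatorname{sc}F_k\le2m/h,\qquad\sum_{l>k}\rho_l\le2s_k/h.\tag{7}$$

**Step 2: rounding.** Let $J$ be the set of values $\lfloor\log_2g\rfloor$, where $g$ runs over the gaps between consecutive points of the sets $F_k\cup\{0\}$. Each $k$ contributes at most $\operatorname{sc}F_k+2\le3\operatorname{sc}F_k$ values. Thus
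$$|J|\le6Km/h.\tag{8}$$

Round each gap $g\in[2^j,2^{j+1})$ of $F_k\cup\{0\}$ down to a multiple of $2^j/h$, keeping the point $0$ fixed. This moves each $\xi\in F_k$ to a point $\xi'$ with $|\xi'|\le|\xi|$, and
$$|(\xi'-\zeta')-(\xi-\zeta)|\le|\xi-\zeta|/h\qquad(\xi,\zeta\in F_k\cup\{0\}).\tag{9}$$
Put $\omega=(2^j/h)_{j\in J}$. There are at most $m$ gaps between $0$ and $\xi$. So we can fix vectors $u(\xi)\in\mathbb Z^J$ with
$$\xi'=u(\xi)\cdot\omega,\qquad\|u(\xi)\|_1\le2hm.$$

**Step 3: the random perturbation.** For $\xi\in F_k$ and $l>k$, choose $\eta_{\xi,l}$ uniformly from $F_l$, all choices being independent. Put
$$U(\xi)=u(\xi)+\sum_{l>k}u(\eta_{\xi,l}),\qquad\Phi(\xi)=U(\xi)\cdot\omega,\qquad\Phi(0)=0.$$
By (7), $|\Phi(\xi)-\xi'|\le2s_k/h$. Together with (9), this gives
$$|\Phi(\xi)-\Phi(\zeta)-(\xi-\zeta)|\le5|\xi-\zeta|/h\qquad(\xi,\zeta\in F_k\cup\{0\}).$$
If $\xi\in F_k$ and $\zeta\in F_l$ with $l>k$, then $|\zeta|\le|\xi|/2$, so $|\xi|+|\zeta|\le3|\xi-\zeta|$. Comparing both points with $0$ gives the same inequality with $15$ in place of $5$.

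Extend $\Phi$ linearly between the points of $F\cup\{0\}$, and with slope $1$ outside their convex hull. For every outcome of the random choices, $|\Phi'-1|\le15/h\le1/2$. In particular, $\Phi$ is increasing and preserves signs.

**Step 4: the expectation.** For $y\in\mathbb R^J$, let
$$G(y)=\frac1{2m}\sum_{\xi\in F}\operatorname{sgn}(\xi)\,e^{iU(\xi)\cdot y},$$
and put
$$\alpha_k=\frac1{2m}\sum_{\xi\in F_k}\operatorname{sgn}(\xi)\,e^{iu(\xi)\cdot y},\qquad\beta_k=\frac1{2m}\sum_{\xi\in F_k}e^{iu(\xi)\cdot y},\qquad W_k=\prod_{l>k}\beta_l.$$
By independence, $\mathbb EG(y)=\sum_{k=1}^K\alpha_kW_k$.

The numbers $\beta_k\pm\alpha_k$ are averages of unimodular numbers. The parallelogram law therefore gives $|\alpha_k|^2+|\beta_k|^2\le1$. Hence
$$|\alpha_kW_k|^2\le|W_k|^2-|W_{k-1}|^2.$$
The right sides sum to at most $|W_K|^2=1$. By Cauchy–Schwarz,
$$|\mathbb EG(y)|\le\sqrt K\qquad\text{for all }y.\tag{10}$$

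**Step 5: concentration.** For fixed $y$, $G(y)$ is a sum of $2mK$ independent terms of modulus $1/(2m)$. Hoeffding's inequality, applied to the real and imaginary parts, gives
$$\mathbb P\big(|G(y)-\mathbb EG(y)|>2a\big)\le4e^{-a^2m/K}.$$

The function $G$ is $2\pi$-periodic in each variable. Since $\|U(\xi)\|_1\le2hmK$, it is Lipschitz for the maximum norm with constant $2hmK^2\le2N^4$. So $\sup|G|$ exceeds by at most $1$ the maximum of $|G|$ on the uniform grid with $7N^4$ points per coordinate.

Take $a^2=5|J|K(\log N)/m$. Since $N\ge30$, we have $4(7N^4)^{|J|}N^{-5|J|}<1$. Hence some outcome satisfies $|G-\mathbb EG|\le2a$ at every grid point. For this outcome, (10), (8) and (6) give
$$\sup|G|\le\sqrt K+1+2K\sqrt{\frac{30\log N}{h}}\le CK\sqrt{\frac{\log N}{h}}.$$

The polynomial $t\mapsto G(t\omega)$ has spectrum $\Phi(F)$. Its coefficients at negative frequencies sum to $-K/2$. Therefore
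$$\Pi(\Phi(F),0)\ge c\sqrt{h/\log N}.$$
The quantity $\Pi(X,x)$ is unchanged when $X$ and $x$ are translated together. Undoing the initial translation and applying (3) completes the proof. ∎

## 6. Proof of Theorem B

**(a) ⇒ (b).** Suppose the gap ratios lie in $[1/\Gamma,\Gamma]$ with $\Gamma\ge1$. The correspondence $\mu_n\mapsto\lambda_n$ changes all distances by a factor at most $\Gamma$. It therefore multiplies the number of scales of a set by at most $b=2\lceil\log_2\Gamma\rceil+2$.

Take a ladder in $\mu$ at $\mu_N$ of height $h\ge\max(b,\Gamma^2)$. By (1), $\operatorname{diam}E_{k+2}\le\operatorname{sep}E_k/\Gamma^2$. So the images of its even-numbered rungs contain a ladder of height $\lfloor h/b\rfloor$ at $\lambda_N$. Thus $h_N(\mu)=O(h_N(\lambda))$.

For large $n$, the ratio $\mu_n/\lambda_n$ is bounded above and below. Hence $\mu$ also satisfies (a) and (G). By (G),
$$\log\log\#\{n:\mu_n\le2\mu_N\}=o(\mu_N).$$
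Theorem C(1) now gives $\theta(\mu)=0$, and Theorem A gives $(*)$.

**(b) ⇒ (c)** is immediate.

**(c) ⇒ (a).** Suppose (a) fails. Choose $\delta>0$ and indices $N_k$ with
$$h_{N_k}\ge\max\big(30,e^{\delta\lambda_{N_k}}\big),\qquad\lambda_{N_{k+1}}>3\lambda_{N_k}.$$
The intervals $I_k=[\lambda_{N_k}/2,3\lambda_{N_k}/2]$ are disjoint. Let $\Phi_k$ be given by Theorem C(2). Define a continuous function $\Phi$ by $\Phi(0)=0$, $\Phi'=\Phi_k'$ on $I_k$, and $\Phi'=1$ elsewhere. Put $\mu_n=\Phi(\lambda_n)$.

Since $\Phi'(x)\to1$ as $x\to\infty$, the gap ratios tend to $1$, and so does $\mu_n/\lambda_n$. By Theorem C(2),
$$\kappa_{N_k}(\mu)\ge c\,e^{\delta\lambda_{N_k}/2}\big/\sqrt{\log N_k}.$$
By (G), $\theta(\mu)\ge\delta/2$. Theorem A shows that $(*)$ fails for $\mu$. ∎

## 7. Proof of Corollary D

### (NC) implies (G) and (a)

Fix $\delta>0$ and put $T(x)=Ce^{\delta x}$, with the constant from (NC). For each $n$ there is $m>n$ with
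$$m-n\le T(\lambda_n),\qquad\lambda_m-\lambda_n\ge\lambda_ne^{-T(\lambda_n)}.\tag{11}$$
Iterating $n\mapsto m$ from $n=2$ gives
$$n(x)\le2+T(x)\big(1+xe^{T(x)}/\lambda_2\big).$$
Since $\delta$ is arbitrary, (G) follows.

Now take a ladder at $\lambda_N$ of height $h>T(\lambda_N)+2$. Its last rung has at least $h$ points to the right of $\lambda_N$. By (11), its diameter is at least $\lambda_Ne^{-T(\lambda_N)}$. This contradicts (2). So $h_N\le T(\lambda_N)+2$, and (a) follows.

### A family of examples

For $k\ge2$ put $M=M_k=2^k$. Choose integers $0\le p_k,q_k\le M$ with $\max(p_k,q_k)=M$, and let $w_k=\min(p_k,q_k)$. Let $\lambda(p,q)$ be the increasing enumeration of the union of the blocks
$$\Lambda_k=\{k+jM^{-2l}:\ 1\le l\le M,\ -p_k\le j\le q_k,\ j\ne0\}\subset[k-\tfrac14,k+\tfrac14].$$
We call $l$ the *level* of a point. This frequency is rational and has $L=\log4$, so it satisfies (G).

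**Lemma 5.** *The frequency $\lambda(p,q)$ satisfies* (a) *if and only if $\log(1+w_k)=o(k)$.*

*Proof.* For $1\le l\le M$, the set $\{k+jM^{-2l}:1\le|j|\le w_k\}$ has at most $k+2$ scales. If $w_k\ge k+2$, these sets provide a ladder of height $\lfloor w_k/(k+2)\rfloor$ at the last point of $\Lambda_k$ before $k$. This proves necessity.

For sufficiency, we show that $h_N\le\max(4w_k,2k+4)$ whenever $\lambda_N\in\Lambda_k$. Suppose there is a ladder of greater height $h$. By (2), the rung $E=E_{k+3}=A\cup B$ has diameter less than $1/2$, so it lies in $\Lambda_k$. Assume $w_k=p_k$; the other case is the mirror image.

Consider the points of $E$ to the left of $k$, and choose one from each level that occurs among them. The distances from the chosen point nearest to $k$ to the other chosen points lie in distinct scales. So at most $\operatorname{sc}E+1$ levels occur. The number of points of $E$ to the left of $k$ is therefore at most
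$$w_k(\operatorname{sc}E+1)\le2w_k|A|/h\le|A|/2.$$
Thus $A$ has at least two points in $(k,\lambda_N]$, and $\operatorname{sep}E\le\lambda_N-k$.

Write $\lambda_N=k+jM^{-2l}$ with $1\le j\le M$. The next gap is at least $M^{-2l}$. Using (1), we get
$$\operatorname{sep}E\le M(\lambda_{N+1}-\lambda_N)\le M\operatorname{diam}E_h\le2^kh^{-(h-k-4)}\operatorname{sep}E.$$
This is impossible for $h>2k+4$. ∎

**End of the proof of part 1.** Take $p_k=k$ and $q_k=M_k$. By Lemma 5, condition (a) holds.

Let $\lambda_n=k+M^{-2M}$. For every $m>n$, either $m-n\ge M$ or $\lambda_m-\lambda_n\le M^{1-2M}$. In both cases the left side of the inequality in (NC) is at least $M=2^k$. So (NC) fails. This frequency is also $\mathbb Q$-linearly dependent and has $L>0$, so none of the sufficient conditions listed in Section 1 applies to it.

**Proof of part 2.** Take $p_k=q_k=M_k$. By Lemma 5 and Theorems A and B, some frequency $\mu$ with asymptotically equal gaps fails Bohr's theorem. It has $L(\mu)=\log4$.

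The frequency $\lambda(M,M)$ is the union of $\lambda(M,0)$ and $\lambda(0,M)$, and both of these satisfy (a). The two corresponding subsequences of $\mu$ have gaps comparable to theirs. By Theorem B, both subsequences satisfy Bohr's theorem.

Finally, Parseval's identity gives $\kappa_N(\mu)\le\sqrt N$, so $\theta(\mu)<\infty$. By Theorem A, $\mathcal D^{\rm ext}_\infty(\mu)$ is complete. By [DS2, Theorem 5.1], $\mathcal D_\infty(\mu)$ is not. ∎
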